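\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{index}

\begin{document}
\title[Simultaneous embeddings by counting dimensions]
{Simultaneous embeddings of division algebras by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By a theorem of P.M.~Cohn \cite{C}, two division rings over a field always
lie in a common division ring. Call a division ring $D$ a \emph{division
algebra}, written $D/K$, if it has finite dimension over its center $K$.
L.~Small asked whether two division algebras of the same characteristic
always lie in a common division algebra. Rowen and Saltman \cite{RS} showed
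that the answer is no in general, but yes if the centers are finitely
generated over a common prime or algebraically closed field (in the
published version, a common perfect field). They derive this from a more
precise statement, Theorem~2.7 of the arXiv version: if $D_i/K_i$ has degree
$d_i$ and $K_i/F$ is separable of degree $e_i$, then $D_1$ and $D_2$ embed
over $F$ in a division algebra whose center is regular over $F$ and whose
degree is any prescribed common multiple of the $(d_ie_i)^2$. Their proof
applies Saltman's index reduction formula for Weil transfers of generalized
Brauer--Severi varieties \cite{Sa} twice, and then estimates the terms of the
resulting formula.

We give a direct proof of both statements which uses no index reduction
formula and no $K$-theory (Theorems~\ref{degree} and~\ref{main}). It treats
any finite number of algebras at once, and the degree $N$ need only be a
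common multiple of the dimensions $[D_i:F]=d_i^2e_i$. The common algebra is
written down as a ring of $N\times N$ matrices of rational functions. For a
matrix $f$ in this ring, the polynomial vectors of degree at most $m$ killed
by $f$ form a space whose dimension is a multiple of $N$. Taking differences
in $m$ shows that $N$ divides the nullity of $f$, so $f$ is zero or
invertible. The proof is in Section~2. Section~1, which is independent of
it, shows that the degree cannot be lowered in general.

Several of the ideas are borrowed. The description of generic algebras by
equivariant matrix functions goes back to Procesi \cite{P}, and division
algebras generated by prescribed separable field extensions were constructed
by Schofield and Van den Bergh \cite{SV2}. That the index of a generic
algebra is governed by dimensions of representations is a principle of
Merkurjev \cite{M} (see also \cite{KM}), established there by $K$-theory. We
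prove the case we need with a Hilbert polynomial, in the spirit of the Euler
characteristic arguments of \cite{SV1} and \cite{KL}. The twisted polynomial
ring in Lemma~\ref{central}, the Galois orbits of integer vectors in
Lemma~\ref{separable}, and the passage from Theorem~\ref{degree} to
Theorem~\ref{main} all have counterparts in \cite{RS}.

\section{A lower bound}

Throughout, Brauer groups are written additively, and $n_p$ is the largest
power of the prime $p$ dividing $n$. For a Brauer class $\beta$ we have
\begin{equation}\label{prime}
\ind(j\beta)_p=\ind(\beta)_p\qquad\text{if } p\nmid j,
\end{equation}
because the $p$-primary parts of $\beta$ and $j\beta$ are multiples of each
other. In this section we also use two classical facts \cite{A}: if $p$
divides $\ind(\beta)$, then $\ind(p\beta)$ divides $\ind(\beta)/p$; and over
$\Q$ index equals exponent, and every index occurs.

Take a division algebra $D_2/\Q$ of degree $p^t$ and an integer $c$ with
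$p\nmid c-1$ and $p^t\nmid c$. Let $D_1/\Q$ be the division algebra in the
class $c[D_2]$. Its degree is $p^{t-u}$, where $p^u=c_p$ and $u<t$.

\begin{proposition}\label{lower}
If a division algebra $E/F$ contains $D_1$ and $D_2$, then $p^{2t}$ divides
$\deg E$.
\end{proposition}

\begin{proof}
Put $p^s=(\deg E)_p$. By the double centralizer theorem,
$E\cong(D_i\otimes_\Q F)\otimes_F C_i$ for $i=1,2$, where $C_i$ is the
centralizer of $D_i$. Hence $(1-c)[E]=[C_1]-c[C_2]$. Comparing the $p$-parts
of the indices gives
\[
s\le (s-t+u)+\max(0,\,s-t-u).
\]
Since $u<t$, this forces $s\ge 2t$.
\end{proof}

For instance, algebras of degrees $2$ and $4$ over $\Q$ need not fit into a
division algebra of degree $8$.

\section{Positive results}

We first fix some terminology. If $A$ is a finite dimensional algebra over an
infinite field $F$, we regard $A^\times$ as an algebraic group over $F$. An
\emph{$F$-representation} of $A^\times$ is a homomorphism
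$\rho\colon A^\times\to\GL(W)$ of algebraic groups over $F$, with $W$ finite
dimensional. For each field $\Omega\supseteq F$ it gives an action of
$(A\otimes_F\Omega)^\times$ on $W\otimes_F\Omega$, compatible with the
$F$-automorphisms of $\Omega$. We say that $W$ has \emph{weight} $a\in\Z$ if
$\rho(t)=t^a$ for all scalars $t\in F^\times$. Recall that a representation
of a split torus is the direct sum of its eigenspaces.

We also recall how to twist a central simple algebra $C/K'$. Let $\Omega/K'$
be a finite Galois splitting field, whose Galois group acts on
$C\otimes_{K'}\Omega$ through the second factor. Suppose units $u_\gamma$ of
$C\otimes_{K'}\Omega$ satisfy
\begin{equation}\label{cocycle}
u_\gamma\,\gamma(u_\delta)=c_{\gamma,\delta}\,u_{\gamma\delta},
\qquad c_{\gamma,\delta}\in\Omega^\times,
\quad \gamma,\delta\in\Gal(\Omega/K').
\end{equation}
Then the fixed ring of the maps $x\mapsto u_\gamma\gamma(x)u_\gamma^{-1}$ is
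a central simple algebra $B/K'$ of the same degree as $C$, and $[B]-[C]$ is
the class of the $2$-cocycle $c$. For split $C$ this is the cohomological
description of the Brauer group \cite[Chapter~X]{Se}, and the general case
follows because successive twists multiply the cocycles. By the
Skolem--Noether theorem, every $B/K'$ of this degree which is split by
$\Omega$ arises in this way.

Two lemmas on dimensions come first.

\begin{lem}\label{central}
Let $A$ be central simple of degree $n$ and index $d$ over an infinite field
$K$. If $U$ is a $K$-representation of $A^\times$ of weight $j$, and $p$ is a
prime not dividing $j$, then $(nd)_p$ divides $\dim_K U$.
\end{lem}

\begin{proof}
Let $\tau$ permute the variables of $P=K(x_1,\dots,x_n)$ cyclically. The ring
of central fractions of the twisted polynomial ring $P[z;\tau]$ is a cyclic
algebra $B$ of degree $n$ over $K'=P^\tau(z^n)$. Let $\Delta/K$ be the
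division algebra in the class $-[A]$. Then $\Delta\otimes_KB$ is a central
localization of the domain $(\Delta\otimes_KP)[z;\tau]$, so it is a division
algebra. Thus $\beta=[B]-[A\otimes_KK']$ has index $nd$.

Write $B$ as the twist of $A\otimes_KK'$ by units $u_\gamma$ as in
\eqref{cocycle}, so that $c$ represents $\beta$. We may assume $U\neq0$.
Applying the representation $\rho$ to \eqref{cocycle}, we see that the
$\rho(u_\gamma)$ satisfy the same relations with $c^j$ in place of $c$. They
therefore twist $\End_K(U)\otimes_KK'$ into an algebra of degree $\dim_KU$
and class $j\beta$. So $\ind(j\beta)$ divides $\dim_KU$, and we conclude by
\eqref{prime}.
\end{proof}

\begin{lem}\label{separable}
Let $A/K$ be as in Lemma~\ref{central}, and suppose $K/F$ is separable of
degree $e$. If $W$ is an $F$-representation of $A^\times$ of weight $a$, and
$p$ is a prime not dividing $a$, then $(nde)_p$ divides $\dim_FW$.
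\end{lem}

\begin{proof}
Let $\Omega$ be the Galois closure of $K/F$ and $\Gamma=\Gal(\Omega/F)$. Then
$K\otimes_F\Omega=\Omega^e$, with one coordinate for each $F$-embedding
$\sigma\colon K\to\Omega$, and $\Gamma$ permutes the coordinates
transitively. The central torus $(\Omega^\times)^e$ gives a decomposition
\[
W\otimes_F\Omega=\bigoplus_{\alpha\in\Z^e}W_\alpha ,
\]
where $(t_\sigma)$ acts on $W_\alpha$ as $\prod t_\sigma^{\alpha_\sigma}$,
and $\gamma W_\alpha=W_{\gamma\alpha}$ for $\gamma\in\Gamma$. By Galois
descent, $W$ is a direct sum of subrepresentations indexed by the
$\Gamma$-orbits in $\Z^e$. So we may assume that the $\alpha$ with
$W_\alpha\ne0$ form a single orbit. All these $\alpha$ then have the same
number $\nu_j$ of coordinates equal to a given integer $j$, and
$\sum_j j\nu_j=a$. Fix $j$ with $p\nmid j\nu_j$.

Let $U_\sigma$ be the sum of the $W_\alpha$ with $\alpha_\sigma=j$. The $e$
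spaces $U_\sigma$ are conjugate under $\Gamma$, and each nonzero $W_\alpha$
occurs in exactly $\nu_j$ of them. Writing $\iota$ for the inclusion
$K\subseteq\Omega$, we get
\begin{equation}\label{count}
e\dim_\Omega U_\iota=\nu_j\dim_FW .
\end{equation}
The $K$-algebra $A\otimes_FK$ has $A$ as a direct factor, namely the one
corresponding to $\iota$. Through this factor $W\otimes_FK$ is a
$K$-representation of $A^\times$, and its part $U$ of weight $j$ satisfies
$U\otimes_K\Omega=U_\iota$. By Lemma~\ref{central}, $(nd)_p$ divides
$\dim_\Omega U_\iota$. Since $p\nmid\nu_j$, the lemma follows from
\eqref{count}.
\end{proof}

We can now construct the common algebra. As in \cite{RS}, an extension $F'/F$
is \emph{regular} if it is finitely and separably generated and $F$ is
algebraically closed in $F'$. Every field between $F$ and a rational function
field $F(x_1,\dots,x_s)$ has these properties.

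\begin{thm}\label{degree}
Let $D_1/K_1,\dots,D_r/K_r$ be division algebras whose centers are finite
separable extensions of a field $F$, and let $N$ be any positive common
multiple of the dimensions $[D_i:F]$. Then all the $D_i$ embed as
$F$-algebras in one division algebra $E/F'$ of degree $N$, with $F'/F$
regular.
\end{thm}

\begin{proof}
Replacing $F$ by $F(x)$ and $D_i$ by $D_i\otimes_FF(x)$ if necessary, we may
assume that $F$ is infinite.

\smallskip\noindent\emph{The construction.}
View $F^N$ as a vector space over $D_i$, of dimension $\ell_i=N/[D_i:F]$.
This places $D_i$ in $M_N(F)$, with centralizer
$A_i\cong M_{\ell_i}(D_i^{\mathrm{op}})$. If $d_i=\deg D_i$ and
$e_i=[K_i:F]$, then for $A_i$ the number $nde$ of Lemma~\ref{separable} is
$(\ell_id_i)d_ie_i=N$. Put $G=A_1^\times\times\dots\times A_r^\times$.

Let $X_1,\dots,X_r,Y$ be generic $N\times N$ matrices, let $S$ be the
polynomial ring over $F$ in their $s=(r+1)N^2$ entries, and let $L$ be its
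field of fractions. Let $g=(g_1,\dots,g_r)\in G$ act on $L$ by the linear
substitution $\phi_g$ given, entry by entry, by
\[
\phi_g(X_i)=g_1^{-1}X_i\,g_i\quad(1\le i\le r),
\qquad \phi_g(Y)=g_1^{-1}Yg_1 ,
\]
and on column vectors $v\in L^N$ by $g\cdot v=g_1\phi_g(v)$. Define $E$ to be
the ring of matrices which commute with this action:
\[
E=\{\,f\in M_N(L):\ \phi_g(f)=g_1^{-1}fg_1\ \text{ for all } g\in G\,\}.
\]
Then $E$ contains $X_1$ and $Y$. It also contains the copy $X_iD_iX_i^{-1}$
of each $D_i$, because $g_i$ centralizes $D_i$.

\smallskip\noindent\emph{$E$ is a division ring.}
Take $0\neq f\in E$, and let $\kappa<N$ be the dimension over $L$ of
$\ker f\subseteq L^N$. Let $S_m\subset S$ be the space of polynomials of
degree at most $m$, and set
\[
V_m=\ker f\cap (S_m)^N,\qquad h(m)=\dim_FV_m .
\]
The space $V_m$ is stable under $G$. As $F$ is infinite, it is a
subrepresentation of the $F$-representation $(S_m)^N$. Decompose it into
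eigenspaces $W$ for the central torus $(F^\times)^r$ of $G$. Each $W$ is an
$F$-representation of each $A_i^\times$, say of weight $a_i$. Since
$(t,\dots,t)$ fixes $S$, it acts on $V_m$ as $t$, and so
\[
a_1+\dots+a_r=1 .
\]
Thus every prime $p$ fails to divide some $a_i$, and Lemma~\ref{separable}
shows that $N_p$ divides $\dim_FW$. Hence $N$ divides $h(m)$ for all $m$.

Now $\bigoplus_mS_m$ is a graded polynomial ring in $s+1$ variables of degree
one, and $\bigoplus_mV_m$ is a graded submodule of a free module of rank $N$.
By Hilbert's theorem, $h(m)$ is a polynomial in $m$ for large $m$. Clearing
denominators, we find an $L$-basis of $\ker f$ in some $V_{m_0}$; its
combinations with coefficients in $S_{m-m_0}$ lie in $V_m$. On the other
hand, projection to a suitable set of $\kappa$ coordinates is injective on
$\ker f$. For $m\geq m_0$ these two remarks give
\[
\kappa\binom{m-m_0+s}{s}\le h(m)\le\kappa\binom{m+s}{s}.
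\]
So the polynomial is $\kappa m^s/s!$ plus terms of lower degree, and its
$s$-th difference is
\[
\kappa=\sum_{i=0}^s(-1)^i\binom si\,h(m-i)\qquad(m\text{ large}).
\]
Therefore $N$ divides $\kappa$, and $\kappa=0$. Thus $f$ is invertible in
$M_N(L)$. Its inverse again commutes with $G$, and so lies in $E$.

\smallskip\noindent\emph{The center and the degree.}
The matrices $X_1$ and $Y$ generate $M_N(L)$ as an $L$-algebra, since they
specialize to generators of $M_N(F)$, for example a diagonal matrix unit and
a cyclic permutation matrix. So $E$ spans $M_N(L)$ over $L$, and its center
is $F'=E\cap L$. This field lies between $F$ and $L$, and hence is regular
over $F$. Finally, the ring $E\otimes_{F'}L$ is simple and maps onto
$M_N(L)$. This map is therefore an isomorphism, and $[E:F']=N^2$.
\end{proof}

Since $[D_i:F]=d_i^2e_i$ divides $(d_ie_i)^2$, Theorem~\ref{degree} covers
every degree allowed in \cite[Theorem~2.7]{RS}.

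To return to Small's question, let the centers $K_i$ be finitely generated
over a perfect field $k$. After adjoining central indeterminates to the
$D_i$, we may assume that all the $K_i$ have the same transcendence degree
$q$ over $k$. As $k$ is perfect, each $K_i/k$ has a separating transcendence
basis. A choice of such bases makes every $K_i$ a finite separable extension
of the one field $F=k(t_1,\dots,t_q)$, and Theorem~\ref{degree} applies. This
proves:

\begin{thm}\label{main}
Let $D_1/K_1,\dots,D_r/K_r$ be division algebras whose centers are finitely
generated over a common perfect field $k$, for example a prime field or an
algebraically closed field. Then all the $D_i$ embed over $k$ in a single
division ring of finite dimension over its center.
\end{thm}

Rowen and Saltman also ask for the best bound on $\deg E$. For two algebras
with the same center and degrees $p^{t_1}$ and $p^{t_2}$, where
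$1\le t_1\le t_2$, their theorem and Theorem~\ref{degree} both give
$p^{2t_2}$. By Proposition~\ref{lower}, this is optimal if $t_1<t_2$ (take
$c=p^{t_2-t_1}$), and also if $t_1=t_2$ and $p$ is odd (take $c=-1$). We have
not determined the least degree for an individual pair $D_1,D_2$.

\end{document}
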